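\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ew}{\operatorname{ew}}

\begin{document}
\title{Acyclic list colorings of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph embedded in a surface of Euler genus $g$. We prove that $G$ is acyclically $8$-choosable if every noncontractible cycle of $G$ has length at least $C\ln(g+2)$, where $C$ is an absolute constant. The best earlier result for locally planar graphs requires lists of size $9$. Our theorem also allows any number of precolored vertices, provided that their pairwise distances are at least $C$. Without any assumption on the embedding, we prove that $G$ becomes acyclically $8$-choosable after the deletion of at most $2070g$ vertices. The logarithmic bound on the edge-width and the linear bound on the number of deleted vertices are both optimal up to constant factors.
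\end{abstract}

\section{Introduction}

A proper coloring of a graph is \emph{acyclic} if every cycle receives at least three colors. A graph is \emph{acyclically $k$-choosable} if such a coloring can be chosen from every assignment of lists of size $k$ to its vertices. Borodin~\cite{B79} proved Gr\"unbaum's conjecture~\cite{G73} that five colors suffice for an acyclic coloring of a planar graph. Borodin, Fon-Der-Flaass, Kostochka, Raspaud and Sopena~\cite{BFKRS} conjectured that lists of size $5$ suffice as well, and proved that lists of size $7$ do.

On general surfaces the number of colors must grow with the genus; see~\cite{AMS}. There are two natural ways to keep it bounded. One can require the embedding to be locally planar, or one can allow defects, as Lo, Seamone and Zhu~\cite{LSZ} did for planar graphs with three and four colors. We treat both.

\begin{definition}
The \emph{edge-width} $\ew(G)$ of a graph $G$ embedded in a surface is the length of a shortest noncontractible cycle of $G$. If there is no such cycle, then $\ew(G):=\infty$.
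\end{definition}

\begin{definition}
For a graph $G$ and a positive integer $k$, let $t_k(G)$ be the minimum size of a set $S\subseteq V(G)$ such that $G-S$ is acyclically $k$-choosable.
\end{definition}

Kawarabayashi and Mohar~\cite{KM} proved that graphs of sufficiently large edge-width on a fixed surface are acyclically $7$-colorable. No bound was known for lists until Postle, Smith-Roberge and Vicenzo~\cite{PSV} proved that such graphs are acyclically $9$-choosable. For ordinary list coloring much more is known. Precolored vertices that are far apart in a planar graph extend to a coloring from lists of size $5$~\cite{DLMP}, and Postle and Thomas~\cite{PT} showed that this persists on every surface once the edge-width is logarithmic in the genus.

We prove an acyclic analogue of the last theorem, with lists of size $8$. In Sections~\ref{sec:core} and~\ref{sec:order} we reduce an embedded graph to a \emph{core}, and bound the order of the core linearly in the genus and the number of precolored vertices. In Section~\ref{sec:local} we deduce that a graph in a surface of Euler genus $g$ with edge-width at least $10^6\ln(g+2)$ is acyclically $8$-choosable, even if vertices at pairwise distance at least $10^6$ are precolored. To our knowledge, the statement about precolored vertices is new already for planar graphs. In Section~\ref{sec:defect} we show that $t_8(G)\le 2070g$ for every graph $G$ of Euler genus $g$.

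These results do not settle the planar conjecture. For planar graphs with no precolored vertices, the bound $7$ of~\cite{BFKRS} remains the best known, and we do not reach it on other surfaces.

Several ingredients come from earlier work. Replacing a deleted vertex by edges between its neighbors, and bounding the number of colors that can close a cycle by the degree of a neighbor, are ideas from the planar proofs, in particular~\cite{BFKRS}. Lemmas~\ref{lem:four} and~\ref{lem:five} are of this kind. We distinguish added edges from original ones in order to control the edge-width, in the spirit of~\cite{PSV}. The passage from a linear bound to logarithmic edge-width follows~\cite{PT}. The main work is to show that eight colors suffice to reduce regions of average degree exactly six. This has to be done without arguing that two long $2$-colored paths must cross, since on a surface they need not.

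Graphs are finite and simple unless stated otherwise, and surfaces are closed and connected. We use standard facts about embeddings from~\cite{MT}. The \emph{rotation} at a vertex is the cyclic order of its incident edges, up to reversal. We write $N(v)$ for the set of neighbors of $v$ in the graph $K$ defined below, and $N[v]:=N(v)\cup\{v\}$. For a partial coloring $\varphi$ and a vertex set $U$, the set of colors appearing on $U$ is denoted by $\varphi(U)$.

\section{Cores and reducible configurations}\label{sec:core}

In this section and the next, $G$ is a graph embedded in a surface $\Sigma$ with $\ew(G)\ge7$, and $P\subseteq V(G)$. A list assignment $L$ is \emph{admissible} if $|L(v)|\ge1$ for $v\in P$ and $|L(v)|\ge 8$ for $v\notin P$.

\begin{definition}
A \emph{descendant} of $G$ is a graph $K$ embedded in $\Sigma$, with $P\subseteq V(K)\subseteq V(G)$, that consists of the embedded graph $G[V(K)]$ and some further edges, each homotopic with fixed ends to a path of length two in $G$. The edges of $G[V(K)]$ are called \emph{solid}.

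A coloring of $K$, or of a subgraph of $K$, is \emph{good} if it is a proper coloring from the lists and no cycle of solid edges is $2$-colored. A \emph{core} is a descendant $K$ with the fewest vertices subject to the following property: for every admissible $L$, if $K$ has a good coloring, then $G$ has an acyclic $L$-coloring.
\end{definition}

A core exists, since $G$ itself has this property. Fix a core $K$. A closed walk of length $\ell$ in $K$ is homotopic to a closed walk of length at most $2\ell$ in $G$. In particular, every triangle of $K$ is contractible, and so separates $\Sigma$.

All our reductions have the same form. Take a nonempty set $X\subseteq V(K)\setminus P$. At each $x\in X$, select some pairs of edges $xy,xz$ with $y,z\notin X$, such that no two pairs cross in the rotation at $x$. We say that $y$ and $z$ are \emph{separated} at $x$. Delete $X$. For each selected pair consisting of two solid edges, draw an edge $yz$ close to the path $yxz$, unless $y$ and $z$ are already adjacent. The new edges can be drawn without crossings, so we obtain a smaller descendant.

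A good coloring of this descendant gives a good coloring $\varphi$ of $K-X$ in which
\[
\varphi(y)\ne\varphi(z)\quad\text{whenever $y,z$ are separated at $x$ and both $xy$ and $xz$ are solid.}
\]
If, for every admissible $L$, every such $\varphi$ can be turned into a good coloring of $K$, then we contradict the minimality of $K$.

Two observations will be used throughout. First, if a $2$-colored cycle contains a path $yvz$, then $y$ and $z$ have the same color, and each of them has a neighbor other than $v$ with the color of $v$. Second, a vertex whose colored neighbors have pairwise distinct colors lies on no $2$-colored cycle. Such a vertex can therefore be given any color of its list that is missing on its neighbors.

\begin{lemma}\label{lem:four}
Let $v\in V(K)\setminus P$. Then $|N(v)|\ge4$. If $|N(v)|=4$, then every $y\in N(v)$ has at least five neighbors outside $N[v]$.
\end{lemma}

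\begin{proof}
Let $X=\{v\}$. If $|N(v)|\le3$, separate all pairs of neighbors and give $v$ a color outside $\varphi(N(v))$.

Suppose that $|N(v)|=4$ and that $y\in N(v)$ has at most four neighbors outside $N[v]$. Let $y'$ be opposite to $y$ in the rotation at $v$, and separate all pairs except $y,y'$. Only the path $yvy'$ can then lie on a $2$-colored solid cycle. If $\varphi(y)\neq\varphi(y')$, any color outside $\varphi(N(v))$ can be used for $v$. Otherwise at most $3+4$ colors appear on $N(v)\cup N(y)$, and we give $v$ another one.
\end{proof}

\begin{lemma}\label{lem:five}
Let $v\in V(K)\setminus P$ have exactly five neighbors $v_1,\dots,v_5$, listed in the order of its rotation with indices modulo $5$. Call $v_i$ \emph{light} if $v_i\notin P$ and
\[
N(v_i)\subseteq\{v,v_{i-1},v_{i+1}\}\cup S_i
\]
for some set $S_i$ of at most three vertices of $K-v$. Then neither of the following holds:
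\begin{enumerate}[label=\textup{(\roman*)}]
\item $v_2$ and $v_5$ are light;
\item $v_2$ and $v_3$ are light, with $|S_3\setminus S_2|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) or (ii) holds, and let $X=\{v\}$. Separate the five consecutive pairs and the pairs $v_1,v_3$ and $v_1,v_4$. Call two neighbors of $v$ a \emph{bad pair} if they have the same color and are joined to $v$ by solid edges. The only possible bad pairs are
\[
\{v_2,v_4\},\qquad \{v_2,v_5\},\qquad \{v_3,v_5\},
\]
and each contains one of the two light vertices.

If there is no bad pair, give $v$ a color outside $\varphi(N(v))$. If there is exactly one, let $v_i$ be a light vertex in it. Then $|\varphi(N(v)\cup S_i)|\le4+3$, and any other color can be used for $v$.

Two bad pairs cannot intersect, since consecutive neighbors are separated. So we may assume that the bad pairs are $\{v_2,v_4\}$ and $\{v_3,v_5\}$. In particular, $|\varphi(N(v))|\le3$. For a light vertex $v_i$, put $U_i:=\{v_{i-1},v_{i+1}\}\cup S_i$. If $|\varphi(U_i)|=5$, recolor $v_i$ with a color outside $\varphi(U_i\cup N(v))$, a set of size at most six. This leaves exactly one bad pair, a case already treated. Hence we may assume that $|\varphi(U_i)|\le4$ for both light vertices.

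Let $\Phi:=\varphi(U_2\cup\{v_2\})$. Then $|\Phi|\le5$ and $\varphi(N(v))\subseteq\Phi$. Let $v_j$ be the other light vertex. We claim that $|\Phi\cup\varphi(S_j)|\le7$. In case (ii), this follows from $|S_3\setminus S_2|\le2$. In case (i), if $\varphi(v_1)\ne\varphi(v_4)$, then $S_5$ contributes at most two colors besides these two. If instead $\varphi(v_1)=\varphi(v_4)=\varphi(v_2)$, then $|\Phi|\le4$. This proves the claim.

Give $v$ a color outside $\Phi\cup\varphi(S_j)$. Neither light vertex has another neighbor with this color, so the coloring is good.
\end{proof}

\section{Upper bounds for the order of a core}\label{sec:order}

We shall count vertices both in components of $K$ and in balls of $K$, so we use the following setting. Let $H$ be a connected subgraph of $K$, cellularly embedded in a surface of Euler genus $h$ with the rotations inherited from $K$. Let $Z$ be a proper subset of $V(H)$ that contains $P\cap V(H)$ and every vertex of $H$ incident with an edge of $E(K)\setminus E(H)$.

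By Lemma~\ref{lem:four}, $H$ has at least five vertices, so its faces have length at least three. Add \emph{dummy} edges to $H$, allowing loops and parallel edges, to obtain a triangulation $T$. Dummy edges serve only for counting and impose no condition on a coloring.

Let $d(v)$ be the degree of $v$ in $T$. A \emph{$k$-vertex} is a vertex $v\notin Z$ with $d(v)=k$. There are no $k$-vertices with $k\le3$. The \emph{link} of $v$ is the cyclic sequence of the other ends of the edges of $T$ at $v$, with each loop counted twice. A vertex may occur in a link more than once, and we count entries with multiplicity. Since all faces are triangles, if $x,y,z$ are consecutive in the link of $v$, then $x,v,z$ are consecutive in the link of $y$.

\begin{lemma}\label{lem:small}
The following statements hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The link of a $4$-vertex contains no $k$-vertex with $k\le7$.
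\item At most one entry in the link of a $5$-vertex is a $k$-vertex with $k\le6$.
\item No face of $T$ has two corners at $5$-vertices and the third at a $7$-vertex.
\item At most one entry in the link of an $8$-vertex is a $4$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:four}, a $4$-vertex has no dummy edge, and a $5$-vertex has at most one, which is not a loop. Statement (a) now follows from the second part of that lemma.

For (b), suppose that the link of a $5$-vertex $v$ has two such entries. If $v$ has a dummy edge, then $|N(v)|=4$ and one of the two entries is reached by an edge of $K$. This neighbor has at most four neighbors outside $N[v]$, contrary to Lemma~\ref{lem:four}. If $v$ has no dummy edge, then both entries are light, where $S_i$ consists of the at most three entries of the link of $v_i$ besides $v_{i-1},v,v_{i+1}$. If the two entries are consecutive, their sets $S_i$ share the third vertex of the other face on the edge between them. This contradicts Lemma~\ref{lem:five}.

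We prove (c) and (d) together. Suppose that one of them fails. Let $w$ be the $7$-vertex or $8$-vertex, let $u,v$ be the two $5$-vertices or $4$-vertices, and put $X:=\{u,v\}$.
\begin{itemize}
\item In (c), write the links of $u$ and $v$ as $(w,a,b,q,v)$ and $(w,a',b',q',u)$, where $q'=q$. Let $W$ consist of $w$, $q$, and the five remaining entries of the link of $w$.
\item In (d), write the links as $(w,a,b,q)$ and $(w,a',b',q')$. Let $W$ consist of $w$ and the six remaining entries of its link.
\end{itemize}
By (a) and (b), none of $w,a,b,q,a',b',q'$ lies in $X$. In both cases $|W|\le7$, and $W$ contains $w,a,q,a',q'$ and all neighbors of $w$ outside $X$.

At $u$, separate all pairs of the entries $w,a,b,q$ except $w,b$, ignoring dummy edges. Do the corresponding thing at $v$. Let $\Psi:=\varphi(W)$.

Suppose first that $\varphi(b)=\varphi(b')=\varphi(w)$. If $|\Psi|\le6$, give $u$ and $v$ distinct colors outside $\Psi$. If $|\Psi|=7$, then the colored neighbors of $w$ have distinct colors, and we recolor $w$ with a color outside $\Psi$. The separated pairs remain distinct, and now $\varphi(w)\notin\{\varphi(b),\varphi(b')\}$, so the next paragraph applies.

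By symmetry, it remains to treat the case $\varphi(b')\ne\varphi(w)$. Color $u$ outside $\Psi$ if $\varphi(b)=\varphi(w)$, and outside $\varphi(\{w,a,b,q\})$ otherwise. Then color $v$ differently from $u,w,a',b',q'$, and in (c) also from $a$ and $b$. As $q=q'$ in (c), this excludes at most seven colors.

In every case the coloring is proper. In (c), the color of $v$ appears on no other neighbor of $u$, so the edge $uv$ lies on no $2$-colored cycle. Hence a $2$-colored solid cycle through $u$ would contain the path $wub$. Then $\varphi(b)=\varphi(w)$, and $u$ was colored outside $\Psi$ and differently from $v$. So $w$ has no second neighbor with the color of $u$, and there is no such cycle. The same argument applies to $v$.
\end{proof}

It remains to deal with the regions in which all vertices have degree six. Call a $6$-vertex \emph{deep} if every entry of its link is a $6$-vertex.

\begin{lemma}\label{lem:flat}
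There is no deep vertex whose link consists of deep vertices.
\end{lemma}

\begin{proof}
We first show that a deep vertex $v$ has no dummy edge. Otherwise $|N(v)|\in\{4,5\}$. If $|N(v)|=5$, label its neighbors so that the dummy edge lies between $vv_3$ and $vv_4$. Then $v_2$ and $v_5$ are light, contrary to Lemma~\ref{lem:five}. If $|N(v)|=4$, two edges of $K$ at $v$ are consecutive in $T$. The other end of either edge has at most four neighbors outside $N[v]$, contrary to Lemma~\ref{lem:four}.

Now suppose that $v$ and all entries $x_1,\dots,x_6$ of its link are deep, with indices modulo $6$. None of these vertices has a dummy edge. Thus the $x_i$ are distinct, $R:=x_1x_2\dots x_6x_1$ is a cycle of $K$, and the link of $x_i$ consists of six distinct vertices
\[
x_{i-1},\ v,\ x_{i+1},\ a_{i+1},\ b_i,\ a_i.
\]
Up to symmetry, one of the following three cases occurs.

\smallskip
\textbf{Case 1:} $x_1x_4\in E(K)$.

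Let $X=\{v\}$ and separate the three pairs among $x_1,x_3,x_5$. If six colors appear on $N(v)$, the extension is immediate. Otherwise, since $x_4$ has at most two neighbors outside $N[v]$, we can color $v$ outside $\varphi(N(v)\cup N(x_4))$.

Suppose that a $2$-colored solid cycle $C$ contains $x_ivx_j$. By our choice, $C$ avoids $x_4$. Hence $\{i,j\}$ is $\{2,5\}$, $\{2,6\}$ or $\{3,6\}$. The triangle $vx_1x_4$ separates $x_i$ from $x_j$, so $C$ contains $x_1$. As $\varphi(x_1)\ne\varphi(v)$, it follows that $\varphi(x_1)=\varphi(x_i)=\varphi(x_j)$. But one of $x_i,x_j$ is adjacent to $x_1$, a contradiction.

\smallskip
\textbf{Case 2:} $x_1x_3\in E(K)$.

Let $X=\{v\}$ and separate the three pairs among $x_2,x_4,x_6$. Again we may assume that $|\varphi(N(v))|\le5$. The triangle $vx_1x_3$ has $x_2$ on one side and $x_4,x_5,x_6$ on the other, which we call the outer side.

Of the three vertices $a_1,b_1,a_2$, one is $x_3$. The vertex $a_2$ is adjacent to $x_2$ and distinct from $v,x_1,x_3$, so it lies on the same side as $x_2$. Thus $x_1$ has at most one neighbor on the outer side that is not in $N[v]$. The same holds for $x_3$. Color $v$ avoiding $\varphi(N(v))$ and the colors of these at most two vertices.

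Suppose that a $2$-colored solid cycle $C$ contains $x_ivx_j$. If $\{i,j\}=\{2,5\}$, then $C$ contains $x_1$ or $x_3$. This is impossible, since both are adjacent to $v$ and $x_2$. So, by symmetry, $i=1$ and $j\in\{4,5\}$. Then $C$ avoids $x_3$, which is adjacent to $v$ and $x_1$. Hence $C-\{v,x_1\}$ lies on the outer side, where no neighbor of $x_1$ has the color of $v$. This is a contradiction.

\smallskip
\textbf{Case 3:} $R$ has no chord in $K$.

Let $X:=\{v,x_1,\dots,x_6\}$. No $a_i$ or $b_i$ lies in $X$. At each $x_i$, separate the three pairs among $a_i,b_i,a_{i+1}$. Put $\Lambda_i:=\varphi(\{a_i,b_i,a_{i+1}\})$. Since $|\Lambda_i\cup\Lambda_{i+1}|\le5$, we can choose
\[
A_i\subseteq L(x_i)\setminus(\Lambda_i\cup\Lambda_{i+1}),\qquad |A_i|=3.
\]
Call $x_i$ \emph{$\eta$-active} if $\eta\in\Lambda_i$. We shall color $v$ with some $\eta\in L(v)$, and each $x_i$ from $A_i$, so that
\begin{enumerate}[label=(\arabic*)]
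\item $K[X]$ is properly colored;
\item at least three colors appear on $R$;
\item the $\eta$-active vertices receive distinct colors.
\end{enumerate}

Such a coloring is good. It is proper by (1) and the choice of the sets $A_i$. If a $2$-colored cycle passed through $v$, its two neighbors on the cycle would be $\eta$-active and equally colored, contrary to (3). By (2), any other $2$-colored solid cycle meeting $X$ would contain a maximal subpath $x_ix_{i+1}\dots x_j$ of $R$, continuing at both ends to vertices outside $X$. The subpath is not a single vertex, because of the separated pairs. Hence $\varphi(x_{j-1})\in\Lambda_j$, contrary to the choice of $A_{j-1}$.

To find the coloring, note that $\sum_i|\Lambda_i|\le18$. Suppose first that all $A_i$ equal one set $A$. Among the at least five colors of $L(v)\setminus A$, there is a color $\eta$ with at most three active vertices. Choose three vertices of $R$ that include all the active ones, and give them the three colors of $A$. The paths of $R$ between them can be properly colored from $A$. This gives (1)--(3).

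Now suppose that the $A_i$ are not all equal. Choose $\eta\in L(v)$ with at most two active vertices, and shift the indices cyclically as follows.
\begin{itemize}
\item If some vertex is $\eta$-active, let $x_1$ be active. Then $\eta\notin A_6$.
\item If no vertex is active but $\eta$ is missing from some $A_i$, arrange that $\eta\notin A_6$.
\item If $\eta$ belongs to every $A_i$, arrange that $A_1\ne A_6$.
\end{itemize}
Color $x_1$ from $A_1\setminus\{\eta\}$, choosing in the third case a color outside $A_6$. In each case at most one of $\eta,\varphi(x_1)$ belongs to $A_6$.

Color $x_2,\dots,x_5$ in order, each avoiding $\eta$ and the color of its predecessor. If one of them, say $x_j$, is active, then $\eta\notin A_j$, so we can also make it avoid $\varphi(x_1)$. Finally, color $x_6$ avoiding $\eta$, $\varphi(x_1)$, and one more color: $\varphi(x_5)$ if $\varphi(x_5)\ne\varphi(x_1)$, and $\varphi(x_2)$ otherwise. This excludes at most two colors of $A_6$. Conditions (1) and (3) hold by construction. Condition (2) holds because $\varphi(x_5)\neq\varphi(x_1)$ or $\varphi(x_6)\ne\varphi(x_2)$.
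\end{proof}

We can now prove the bound on which both of our main theorems rest.

\begin{proposition}\label{pro:count}
With $H$, $h$ and $Z$ as above, $|V(H)|\le 2058\,(h+|Z|-2)$.
\end{proposition}

\begin{proof}
Give each vertex $v$ the charge $d(v)-6$. By Euler's formula, the total charge is $6h-12$. Call a vertex \emph{big} if it lies in $Z$ or has degree at least seven. Every big vertex sends $4/7$ to each entry of its link that is a $4$-vertex, and $2/7$ to each entry that is a $5$-vertex.

We bound the final charges using Lemma~\ref{lem:small}.
\begin{itemize}
\item A $4$-vertex receives $16/7$ and ends with $2/7$.
\item A $5$-vertex receives at least $8/7$ and ends with at least $1/7$.
\item A $6$-vertex keeps the charge $0$.
\item The link of a $7$-vertex has no $4$-vertex and no two consecutive $5$-vertices. So it sends at most $6/7$ and ends with at least $1/7$.
\item The link of an $8$-vertex has no three consecutive entries that are $4$- or $5$-vertices, and hence at most five such entries. At most one of them is a $4$-vertex. So it sends at most $12/7$ and ends with at least $2/7$.
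\item In the link of a $k$-vertex with $k\ge9$, each $4$-vertex is followed by a big vertex. So it sends at most $2k/7$ and ends with at least $5k/7-6\ge k/49$.
\item A vertex $z\in Z$ ends with at least $3d(z)/7-6$.
\end{itemize}
Thus every $k$-vertex with $k\neq6$ ends with at least $k/49$, and every $z\in Z$ ends with at least $d(z)/49-6$. Let $Q$ be the set of vertices of $H$ that are not $6$-vertices, and put $s:=\sum_{v\in Q}d(v)$. Then
\[
\frac{s}{49}-6|Z|\le6h-12,\qquad\text{that is,}\qquad s\le294\,(h+|Z|-2).
\]
By Lemma~\ref{lem:flat}, every vertex is at distance at most two from $Q$ in $T$. There are at most $s$ vertices in $Q$, at most $s$ at distance one, and at most $5s$ at distance two. Hence $|V(H)|\le7s$.
\end{proof}

\section{Locally planar graphs and distant precolored vertices}\label{sec:local}

We now show that the core consists only of the precolored vertices when these are far apart and the edge-width is large. Otherwise Proposition~\ref{pro:count} would force its balls to grow exponentially, while also bounding its order linearly in the genus.

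\begin{theorem}\label{thm:main}
Let $G$ be embedded in a surface of Euler genus $g$ with $\ew(G)\ge10^6\ln(g+2)$. Let $P$ be a set of vertices at pairwise distance at least $10^6$. If $|L(v)|\ge1$ for $v\in P$ and $|L(v)|\ge8$ for $v\notin P$, then $G$ has an acyclic $L$-coloring.
\end{theorem}

\begin{proof}
Let $K$ be a core. The vertices of $P$ are at pairwise distance at least $5\cdot10^5$ in $K$. If $V(K)=P$, then $K$ has no edges and hence has a good coloring, and we are done. Suppose that there is a vertex $v_0\in V(K)\setminus P$, and put $c:=4116$.

Every connected subgraph $H$ of $K$ satisfies
\[
|P\cap V(H)|\le1+|V(H)|/c.
\]
Indeed, if $H$ contains at least two vertices of $P$, then the balls of radius $c-1$ in $H$ around the vertices of $P\cap V(H)$ are disjoint, and each has at least $c$ vertices. Consequently, whenever Proposition~\ref{pro:count} applies to $H$ with $Z=(P\cap V(H))\cup Y$, it yields
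\begin{equation}\label{eq:size}
|V(H)|\le c\,(h+|Y|-1).
\end{equation}

Let $K_0$ be the component of $K$ containing $v_0$. The cellular embedding induced on $K_0$ has Euler genus at most $g$. Taking $Y=\emptyset$ in~\eqref{eq:size} gives $|V(K_0)|\le c(g-1)$. In particular, $g\ge2$.

Put $r:=\lceil c\ln(cg)\rceil$, and note that $4r+2<10^6\ln(g+2)$. For $0\le i\le r$, let $B_i$ be the set of vertices at distance at most $i$ from $v_0$ in $K$.

Fix $1\le i\le r$. The fundamental cycles of a breadth-first search tree of $K[B_i]$ rooted at $v_0$ have length at most $2r+1$. They are homotopic to closed walks of length at most $4r+2$ in $G$, so they are contractible. Therefore $K[B_i]$ lifts homeomorphically to the universal cover of the surface, which is the plane or the sphere. This gives an embedding of $K[B_i]$ in the sphere with the inherited rotations.

Applying~\eqref{eq:size} with $h=0$ and $Y=B_i\setminus B_{i-1}$, we obtain
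\[
|B_i|\le c\,(|B_i|-|B_{i-1}|),\qquad\text{that is,}\qquad |B_{i-1}|\le(1-1/c)\,|B_i|.
\]
As $|B_0|=1$, it follows that $|B_r|\ge e^{r/c}\ge cg>|V(K_0)|$, a contradiction.
\end{proof}

Taking $P=\emptyset$, or taking the surface to be the sphere, gives the following.

\begin{corollary}\label{cor:main}
Every graph embedded in a surface of Euler genus $g$ with edge-width at least $10^6\ln(g+2)$ is acyclically $8$-choosable. In a planar graph, every precoloring of vertices at pairwise distance at least $10^6$ extends to an acyclic coloring from arbitrary lists of size $8$ on the remaining vertices.
\end{corollary}

The logarithmic dependence on $g$ cannot be improved. By the probabilistic construction of Erd\H{o}s~\cite{E59}, there are $n$-vertex graphs with $O(n)$ edges, girth $\Omega(\log n)$ and chromatic number greater than $8$. They embed in surfaces of Euler genus $O(n)$, and their edge-width is at least their girth.

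\section{Upper bounds for $t_8(G)$}\label{sec:defect}

Finally, we drop the assumption on the edge-width and bound the number of vertices that have to be deleted. The deleted set is chosen before the lists are given.

\begin{theorem}
If $G$ embeds in a surface of Euler genus $g$, then $t_8(G)\le2070g$.
\end{theorem}

\begin{proof}
As long as there is a noncontractible cycle of length at most six, cut the surface along it, cap the resulting boundaries with discs, and delete the vertices of the cycle. Each step either lowers the Euler genus of a surface, or splits a surface into two whose Euler genera are positive and sum to the old one. So there are at most $2g$ steps, and at most $12g$ vertices are deleted.

What remains is a disjoint union of graphs $G_i$, each embedded with edge-width at least seven in a surface of Euler genus $g_i$, where $\sum_i g_i\le g$. Let $K_i$ be a core of $G_i$ for $P=\emptyset$. The Euler genera of the cellular embeddings induced on the components of $K_i$ sum to at most $g_i$. Applying Proposition~\ref{pro:count} to each component with $Z=\emptyset$ gives $|V(K_i)|\le2058g_i$.

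We claim that $G_i-V(K_i)$ is acyclically $8$-choosable. Given lists of size $8$ on its vertices, assign to the vertices of $K_i$ pairwise disjoint lists of size $8$. Then $K_i$ has a good coloring. By the definition of a core, $G_i$ has an acyclic coloring from these lists, and its restriction proves the claim. Altogether we have deleted at most $12g+2058g$ vertices.
\end{proof}

The bound is optimal up to the constant. The complete graph $K_9$ has Euler genus $5$, so a disjoint union of $\lfloor g/5\rfloor$ copies of it embeds in a surface of Euler genus $g$ and requires $\lfloor g/5\rfloor$ deletions.

Moreover, no such theorem holds for the deletion of edges, which is the measure of defect used in~\cite{LSZ}. Replace each edge of $K_9$ by $N$ paths of length two. The resulting graph still embeds in a surface of Euler genus $5$. In an acyclic $8$-coloring of any spanning subgraph, two of the nine original vertices have the same color, so at most seven of the $N$ paths between them can be intact. Thus at least $N-7$ edges must be deleted, and $N$ is arbitrary.

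\end{document}
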